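\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\geo}[1]{\mathtt{#1}}

\title{The equilateral small octagon of maximal width:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A polygon is called small when its diameter is one. Using a global optimization solver, Bingane and Audet found the maximal width of a convex equilateral small octagon to within $10^{-6}$. This paper gives a short proof of their theorem that needs no computer and rests on the law of cosines and one sum of angles. The proof also removes the tolerance: their octagon is exactly optimal, and it is the only optimal one.
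\end{abstract}

\section{Introduction}
The \emph{diameter} of a polygon $\geo{P}$ is the greatest distance between two of its points, and $\geo{P}$ is \emph{small} when this distance is one. Its \emph{width} $W(\geo{P})$ is the least distance between two parallel lines that enclose it. It is \emph{equilateral} when all its sides have the same length.

Bingane and Audet~\cite{bingane2022} constructed a convex equilateral small octagon $\geo{F}_8$, drawn in Figure~\ref{figure:F8}. They showed that its width is within $10^{-6}$ of the maximum and that every optimal octagon lies within $1.5\times10^{-4}$ of it. Their proof, the only one known to us, makes several calls to a branch-and-bound solver. It also uses the maximal perimeter of a convex equilateral small octagon, itself a computer-assisted result~\cite{audet2004}. We use neither, and obtain the theorem in exact form:

\begin{theorem}\label{thm:main}
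Let $t_0=0.7682191676\ldots$ be the only positive root of $f(t):=t^5-6t^3+3t^2+10t-7$. Every convex equilateral small octagon $\geo{P}$ satisfies
\[
W(\geo{P})\le \frac{t_0^2+t_0}{2\sqrt{t_0^3+t_0^2-2t_0+1}}=0.9537763006\ldots,
\]
with equality if and only if $\geo{P}$ is congruent to $\geo{F}_8$.
\end{theorem}

Convexity is implicit in~\cite{bingane2022}, and it cannot be dropped. Indeed, replacing one side of the regular small heptagon by two sides of an equilateral triangle that points inward gives an equilateral small octagon of width $\cos\frac{\pi}{14}>0.97$. We do allow interior angles equal to $\pi$.

Section~\ref{sec:ngon} reviews earlier work and two standard facts on difference bodies. Theorem~\ref{thm:main} is proved in Section~\ref{sec:F8}, and Section~\ref{sec:conclusion} contains closing remarks.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=5,baseline=(current bounding box.center)]
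\draw[dashed] (0,0) node[below]{$v_0$} -- (0.3208,0.2140) node[right]{$v_1$} -- (0.5,0.5555) node[right]{$v_2$} -- (0.3841,0.9233) node[right]{$v_3$} -- (0,0.9576) node[above]{$v_4$} -- (-0.3841,0.9233) node[left]{$v_5$} -- (-0.5,0.5555) node[left]{$v_6$} -- (-0.3208,0.2140) node[left]{$v_7$} -- cycle;
\draw (-0.3208,0.2140) -- (0.3841,0.9233) -- (0,0) -- (-0.3841,0.9233) -- (0.3208,0.2140);
\draw (0.5,0.5555) -- (-0.5,0.5555);
\draw[dotted,thick] (0,0) -- (0,0.9576) (0.3841,0.9233) -- (-0.5,0.5555) (-0.3841,0.9233) -- (0.5,0.5555);
\end{tikzpicture}
\hspace{1.5cm}
\begin{tikzpicture}[scale=2.7,font=\footnotesize,baseline=(current bounding box.center)]
\draw[dashed] (90:0.9576) node[right]{$(0,4)$} -- (112.59:1) node[above]{$(0,5)$} -- (134.82:1) node[left]{$(1,5)$} -- (157.41:0.9576) node[left]{$(2,5)$} -- (180:1) node[left]{$(2,6)$} -- (202.59:0.9576) node[left]{$(3,6)$} -- (225.18:1) node[left]{$(3,7)$} -- (247.41:1) node[below]{$(3,0)$} -- (270:0.9576) node[right]{$(4,0)$};
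\foreach \x in {112.59,134.82,180,225.18,247.41} \draw (0,0) -- (\x:1);
\foreach \x in {90,157.41,202.59,270} \draw[dotted,thick] (0,0) -- (\x:0.9576);
\foreach \x in {101.3,146.1,168.7,191.3,213.9,258.7} \node at (\x:0.6) {$\alpha$};
\foreach \x in {123.7,236.3} \node at (\x:0.6) {$\beta$};
\end{tikzpicture}
\caption{The octagon $\geo{F}_8$ and half of its difference body, where $(i,j)$ marks the point $v_j-v_i$. Solid segments have length $1$ and dotted segments have length $d_0$.}
\label{figure:F8}
\end{figure}

\section{Widths and difference bodies of small polygons}\label{sec:ngon}
Bezdek and Fodor~\cite{bezdek2000} proved that a small $n$-gon has width at most $\cos\frac{\pi}{2n}$, and that equilateral polygons reach this bound unless $n$ is a power of two. Audet, Hansen, Messine, and Ninin~\cite{audet2013} treated octagons with arbitrary sides by interval methods. For the powers of two $n\ge16$, equilateral $n$-gons within $O(1/n^4)$ of the bound are built in~\cite{bingane2022}. None of these results is needed below.

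We work with the difference body. This classical tool was recently applied to the maximal perimeter problem by Mulansky and Potschka~\cite{mulansky2024} and by Guo and Luo~\cite{guo2026}. The idea of bounding the sides through angles that add up to $\pi$ goes back to Reinhardt~\cite{reinhardt1922}.

Let $\geo{P}$ be a convex $n$-gon with vertices $v_0,\ldots,v_{n-1}$ in counterclockwise order, and put $e_i:=v_{i+1}-v_i$, with indices modulo $n$. The \emph{difference body} $\geo{Z}:=\{p-q: p,q\in\geo{P}\}$ is a convex polygon, symmetric about the origin, with the following standard properties.
\begin{itemize}
\item The support function of $\geo{Z}$ gives the width of $\geo{P}$ in each direction. Hence the diameter of $\geo{P}$ is the largest norm of a vertex of $\geo{Z}$, and $W(\geo{P})$ is the least distance from the origin to a line containing a side of $\geo{Z}$.
\item The boundary of $\geo{Z}$ consists of the $2n$ vectors $\pm e_i$, sorted by direction. These steps join $2n$ points of the form $v_j-v_i$, and we call the corresponding $(i,j)$ the \emph{antipodal pairs}. The pair after $(i,j)$ is either $(i,j+1)$, by the step $e_j$, or $(i+1,j)$, by the step $-e_i$. Ties between directions are broken symmetrically, so that $(j,i)$ comes $n$ steps after $(i,j)$.
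\end{itemize}
Joining these $2n$ points to the origin cuts $\geo{Z}$ into $2n$ triangles, called \emph{sectors}. A sector has its \emph{apex} at the origin, two \emph{legs}, and a \emph{base} $\pm e_i$. For the two kinds of step above, it is congruent to the triangle $v_iv_jv_{j+1}$ with apex $v_i$, or to $v_jv_iv_{i+1}$ with apex $v_j$. The apex angles of $n$ consecutive sectors add up to $\pi$.

\section{The optimal octagon}\label{sec:F8}

\subsection{Definitions}
We have $f'(t)=5(1-t^2)^2+6t(1-t)+5-2t^2>0$ on $[0,1]$, and $f(1+u)=u^5+5u^4+u(4u^2-5u+3)+1>0$ for $u\ge0$. Since $f(0.768)<0<f(0.769)$, there is exactly one positive root $t_0$, and $0.768<t_0<0.769$. Put
\[
\alpha:=\arcsin\frac{t_0}{2},\qquad \beta:=\frac{\pi}{2}-3\alpha>0,\qquad d_0:=\frac{1+t_0}{2\cos\alpha}=\frac{1+t_0}{\sqrt{4-t_0^2}}.
\]
Let $\geo{T}$ be the triangle with legs $1$ and $d_0$ and apex angle $\alpha$. Its base $c_0$ and its height $w$ are given by
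\[
c_0^2=d_0^2-t_0=\frac{t_0^3+t_0^2-2t_0+1}{4-t_0^2},\qquad
w=\frac{d_0t_0}{2c_0}=\frac{t_0^2+t_0}{2\sqrt{t_0^3+t_0^2-2t_0+1}}.
\]
Thus $w$ is the bound in Theorem~\ref{thm:main}. The equation $f(t_0)=0$ says that $c_0^2=2-3t_0+t_0^3=2-2\sin3\alpha$, that is,
\begin{equation}\label{eq:beta}
c_0=2\sin(\beta/2).
\end{equation}
Let $\sigma:=\sqrt{1-w^2}$. The bounds on $t_0$ give all the numerical information that we need:
\[
0.95<w<d_0<0.96,\qquad 0.38<c_0<0.39,\qquad \sigma<0.32.
\]
The angle of $\geo{T}$ opposite the shorter leg $d_0$ is acute and has sine $w$, so $d_0^2=1+c_0^2-2c_0\sigma$. Therefore
\begin{equation}\label{eq:t0}
1-2c_0\sigma=t_0=\frac{2c_0w}{d_0}.
\end{equation}

\subsection{Lower bound on the maximal width}
The octagon $\geo{F}_8$ of~\cite{bingane2022} has the vertices
\begin{gather*}
v_0=(0,0),\qquad v_1=(\cos2\alpha-\sin\alpha,\ \cos\alpha-\sin2\alpha),\qquad v_2=(\tfrac12,\ \cos\alpha-d_0\sin\alpha),\\
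v_3=(\sin\alpha,\cos\alpha),\qquad v_4=(0,d_0),
\end{gather*}
and the mirror images $v_7,v_6,v_5$ of $v_1,v_2,v_3$ in the vertical axis.

\begin{proposition}\label{prop:F8}
The octagon $\geo{F}_8$ is convex, equilateral and small, and $W(\geo{F}_8)=w$.
\end{proposition}
\begin{proof}
Consider the vectors $v_j-v_i$ as $(i,j)$ runs through
\begin{equation}\label{eq:chain}
(0,4),\ (0,5),\ (1,5),\ (2,5),\ (2,6),\ (3,6),\ (3,7),\ (3,0),\ (4,0).
\end{equation}
Since $d_0\cos\alpha=\frac12+\sin\alpha$, their lengths are $d_0,1,1,d_0,1,d_0,1,1,d_0$, and they turn counterclockwise through the angles $\alpha,\beta,\alpha,\alpha,\alpha,\alpha,\beta,\alpha$; see Figure~\ref{figure:F8}. With their opposites, they are the vertices of a $16$-gon $\geo{Z}$ made of copies of $\geo{T}$ and of isosceles triangles with unit legs. By~\eqref{eq:beta}, all these triangles have base $c_0$. Their base angles are acute, because $d_0<1<d_0^2+c_0^2$, so $\geo{Z}$ is convex.

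The sides of $\geo{Z}$ are $e_4,-e_0,-e_1,e_5,-e_2,e_6,e_7,-e_3$, followed by their opposites. The vectors $e_0,\ldots,e_7$ occur in this list in cyclic order. Hence $\geo{F}_8$ is convex, its sides have length $c_0$, and its difference body is $\geo{Z}$. Its diameter is therefore $1$ and its width is $\min\{w,\sqrt{1-c_0^2/4}\}=w$.
\end{proof}

\subsection{Antipodal pairs}
From now on, $\geo{P}$ is any convex equilateral small octagon with $W(\geo{P})\ge w$. We write $v_i$ for its vertices, $c$ for its side length and $\geo{Z}$ for its difference body. Every sector has base $c$, height at least $w$, and legs in $[w,1]$. As $\geo{Z}$ is convex and lies between two disks of radii $w$ and $1$, its perimeter satisfies $2\pi w\le16c\le2\pi$. Thus
\begin{equation}\label{eq:crude}
\sigma<0.37<c<0.4<w/2.
\end{equation}

The two cases in the next proof are the two height graphs of~\cite[Corollary~1]{bingane2022}. The first one was excluded there by the solver.

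\begin{lemma}\label{lemma:chain}
The vertices of $\geo{P}$ can be numbered so that \eqref{eq:chain} is a list of consecutive antipodal pairs.
\end{lemma}
\begin{proof}
An antipodal pair $(i,j)$ has $\|v_j-v_i\|\ge w>2c$, so $j-i\in\{3,4,5\}$ modulo $8$. Each step changes $j-i$ by one. Hence the eight pairs $(i,i+4)$ occur in order, at every second place. Between $(i-1,i+3)$ and $(i,i+4)$ stands either $(i,i+3)$ or $(i-1,i+4)$, and the latter is the reverse of $(i+4,i+7)$. So the set $S:=\{i:(i,i+3)\text{ is antipodal}\}$ contains exactly one of $i$ and $i+4$, for every $i$. There are $16$ such subsets of $\mathbb{Z}/8\mathbb{Z}$: the eight translates of $\{1,2,3,4\}$ and the eight translates of $\{0,2,3,5\}$.

If $S=\{1,2,3,4\}$, then $-e_0,e_4,-e_1,e_5,-e_2,e_6,-e_3,e_7,e_0$ are consecutive steps. They have equal lengths and make a half-turn from $-e_0$ to $e_0$, so their scalar products with $e_0$ are nondecreasing. Thus $e_0\cdot(e_i+e_{i+4})\ge0$ for $i=0,1,2,3$. These four numbers add up to zero, so they all vanish, and $e_4=-e_0$. The boundary of $\geo{Z}$ then contains a segment of length $2c>2\sigma$. This is impossible, because a line at distance at least $w$ from the origin meets the unit disk in a chord of length at most $2\sigma$.

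We may therefore take $S=\{0,2,3,5\}$, which gives~\eqref{eq:chain}.
\end{proof}

We keep this numbering and set
\[
a:=\|v_2-v_5\|,\qquad b:=\|v_3-v_6\|,\qquad t:=\|v_3-v_5\|,
\]
\[
d:=\sqrt{w^2+(c-\sigma)^2}=\sqrt{1+c^2-2c\sigma}.
\]
Note that $d=d_0$ when $c=c_0$. We shall prove that $c\ge c_0$, and then that $c\le c_0$.

\subsection{Lower bound on the side length}
\begin{lemma}\label{lemma:sector}
In every sector, the legs are at least $d$ and the base angles are at most $\arcsin(w/d)$.
\end{lemma}
\begin{proof}
The foot of the altitude from the apex is within $\sigma$ of each end of the base, hence at least $c-\sigma$ away from each end. So both legs $r,r'$ are at least $d$. The angle $\gamma$ between the base and the leg $r$ satisfies
\[
\cos\gamma=\frac{r^2+c^2-r'^2}{2cr}\ge\frac1{2c}\left(r-\frac{1-c^2}{r}\right)\ge\frac1{2c}\left(d-\frac{1-c^2}{d}\right)=\frac{c-\sigma}{d}=\sqrt{1-\frac{w^2}{d^2}}.\qedhere
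\]
\end{proof}

In~\cite[Proposition~3]{bingane2022}, Ptolemy's inequality in the quadrilateral $v_2v_3v_5v_6$ is combined with $t\le2c$ to get $c>0.3844$. The bound on the base angles makes that idea sharp.

\begin{lemma}\label{lemma:lower}
We have $c\ge c_0$ and
\begin{equation}\label{eq:t}
1-2c\sigma\le\frac{a^2+b^2}{2}-c^2\le t\le\frac{2cw}{d}.
\end{equation}
\end{lemma}
\begin{proof}
The first inequality in~\eqref{eq:t} holds because $a$ and $b$ are legs, so $a,b\ge d$. The second follows from
\[
a^2+b^2-\|v_2-v_3\|^2-\|v_5-v_6\|^2=2(v_2-v_6)\cdot(v_3-v_5)\le2t.
\]
For the third, the angle $\angle v_3v_4v_5=\angle v_3v_4v_0+\angle v_0v_4v_5$ is a sum of two base angles of sectors. By Lemma~\ref{lemma:sector}, $t=2c\sin(\frac12\angle v_3v_4v_5)\le2cw/d$.

As functions of $c\in(0,1)$, the left end of~\eqref{eq:t} is strictly decreasing, and the right end is increasing because $d^2/c^2=w^2+(1/c-\sigma)^2$. By~\eqref{eq:t0}, the two ends agree at $c_0$. Hence $c\ge c_0$.
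\end{proof}

\subsection{Upper bound on the side length}
In a triangle with legs $r,r'$ and base $x$, the cosine of the apex angle is
\[
\varphi_x(r,r'):=\frac{r^2+r'^2-x^2}{2rr'}.
\]
This function is symmetric in $r$ and $r'$. Since $w^2+\sigma^2=1$,
\begin{equation}\label{eq:mono}
\frac{\partial\varphi_x}{\partial r}=\frac{r^2+x^2-r'^2}{2r^2r'}>0\qquad\text{for } r\ge w,\quad 0<r'\le1,\quad x>\sigma.
\end{equation}
Lengthening both legs to $1$ gives the following fact.
\begin{itemize}
\item[$(*)$] A triangle with legs in $[w,1]$ and base $x>\sigma$ has apex angle at least $2\arcsin(x/2)$, with equality only if both legs equal $1$.
\end{itemize}
Four of the sectors satisfy a better bound.

\begin{lemma}\label{lemma:alpha}
The four sectors adjacent to the pairs $(2,5)$ and $(3,6)$ have apex angles at least $\alpha$.
\end{lemma}
\begin{proof}
Put $\lambda:=c/c_0\ge1$. Since $c\ge c_0>\sigma$, we have $d\ge d_0$. By~\eqref{eq:t0} and~\eqref{eq:t}, it follows that $t\le2cw/d_0=\lambda t_0$ and $2c\sigma=\lambda(1-t_0)$. Using~\eqref{eq:t} again, with $b\ge d$,
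\[
a^2\le2c^2+2t-d^2=c^2-1+2t+2c\sigma\le c^2-1+\lambda(1+t_0)=:\rho^2,
\]
where $\rho>0$. In the same way, $b\le\rho$. Moreover $\rho\ge\lambda d_0$, because $d_0^2=c_0^2+t_0$ and $\lambda t_0<2c<1$ give
\[
\rho^2-\lambda^2d_0^2=(\lambda-1)(1-\lambda t_0)\ge0.
\]
Each of the four sectors has legs $r\in\{a,b\}$ and $r'\in[w,1]$. By~\eqref{eq:mono},
\[
\varphi_c(r,r')\le\varphi_c(r,1)\le\varphi_c(\rho,1)=\frac{\lambda(1+t_0)}{2\rho}\le\frac{1+t_0}{2d_0}=\cos\alpha.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:F8}, it suffices to show that our octagon $\geo{P}$, of width at least $w$, is congruent to $\geo{F}_8$. Add the apex angles of the eight sectors along~\eqref{eq:chain}.
\begin{itemize}
\item The first and the last add up to $\angle v_3v_0v_5$. The triangle $v_3v_0v_5$ has legs in $[w,1]$ and base $t\ge1-2c\sigma>\sigma$. By $(*)$, this angle is at least $2\arcsin(\frac12-c\sigma)$.
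\item The second and the seventh are each at least $2\arcsin(c/2)$, by $(*)$.
\item The middle four are each at least $\alpha$, by Lemma~\ref{lemma:alpha}.
\end{itemize}
Therefore
\[
\pi\ge g(c):=2\arcsin\left(\frac12-c\sigma\right)+4\arcsin\frac c2+4\alpha.
\]
On $(0,1)$ we have $g'\ge2-4\sigma/\sqrt3>0$. By~\eqref{eq:beta} and~\eqref{eq:t0}, $g(c_0)=2\alpha+2\beta+4\alpha=\pi$. Hence $c\le c_0$, and Lemma~\ref{lemma:lower} gives $c=c_0$.

Equality now holds throughout~\eqref{eq:t}, so $a=b=d_0$ and $t=t_0$. It also holds in the three uses of $(*)$, so
\[
\|v_0-v_3\|=\|v_0-v_5\|=\|v_1-v_5\|=\|v_3-v_7\|=1.
\]
These distances and the counterclockwise order determine $\geo{P}$. Indeed, once $v_3$ and $v_5$ are placed, each of $v_0,v_2,v_4,v_6$ is fixed by its distances to them. Then $v_1$ is fixed by its distances to $v_0,v_5$, and $v_7$ by its distances to $v_0,v_3$. The octagon $\geo{F}_8$ has the same distances, so $\geo{P}$ is congruent to $\geo{F}_8$.
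\end{proof}

\section{Conclusion}\label{sec:conclusion}
The octagon $\geo{F}_8$ of Bingane and Audet is, up to congruence, the only convex equilateral small octagon of maximal width. For any octagon of this kind that is at least as wide, one diagonal forces the side length to be at least $c_0$, and one sum of angles forces it to be at most $c_0$. In particular, the error term $\varepsilon\in[0,10^{-6}]$ in~\cite[Theorem~1]{bingane2022} is zero.

\end{document}
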